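\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}

\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{Re}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pps}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A generic metrics theorem for Seiberg-Witten equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
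Let $M$ be a compact connected oriented $4$-manifold. We prove that, for a generic riemannian metric on $M$ and for all $Spin^c$-structures, the moduli space of irreducible solutions of the unperturbed Seiberg-Witten equations is smooth of the expected dimension. The same holds for a generic hermitian metric on any almost complex $4$-manifold, for a generic metric compatible with a symplectic form, and for generic families of such metrics. The metric need only be perturbed in an arbitrarily small ball.
\end{abstract}

\section*{Introduction}

Let $(M,g)$ be a compact connected oriented riemannian $4$-manifold without boundary. A $Spin^c$-structure $\xi$, with spinor bundle $W=W_+\oplus W_-$, determinant line bundle $L$ and fundamental class $c=c_1(L)$, gives rise to the Seiberg-Witten equations
\begin{equation}\tag{$SW$}\label{sw}
D_A\psi=0\;,\qquad \rho(F_A^+)=[\psi^*\otimes\psi]_0
\end{equation}
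for a unitary connection $A$ on $L$ and a section $\psi$ of $W_+$. A solution is called a \emph{monopole}. It is \emph{irreducible} if $\psi\not\equiv0$, and \emph{regular} if the linearization of the equations at $(A,\psi)$ is surjective. When all irreducible monopoles are regular, their gauge classes form a smooth manifold of the expected dimension
$$d(\xi)=\tfrac14\bigl(c^2-2e(M)-3\sigma(M)\bigr)\;,$$
where $e(M)$ is the Euler characteristic and $\sigma(M)$ the signature. We ask whether this can be arranged by a choice of $g$ alone.

For $SU(2)$-instantons the answer is the theorem of Freed and Uhlenbeck \cite{FU,DK}. For monopoles one usually avoids the question by adding a generic self-dual form to the second equation. Maier \cite{Maier} studied how harmonic spinors depend on the metric, but in his results on $Spin^c$-manifolds the connection is a free parameter. A generic metrics theorem for (\ref{sw}) was stated by Eichhorn and Friedrich \cite{EF}; Scala \cite[Remark 4.4.3]{Scala} showed that their argument is incorrect. In the same article Scala expressed the obstruction to the transversality of the \emph{universal} equations, in which the metric is one of the unknowns, as an overdetermined linear system, the \emph{kernel equations}. He proved that this system has no nontrivial solution at an irreducible monopole of a K\"ahler surface. He deduced that, if $g$ is K\"ahler and $\deg L\neq0$, the moduli space is smooth for a generic hermitian or riemannian metric \emph{in a small neighbourhood of $g$}. The general case was left open, and we know of no later result on it.

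Here we settle the general case.

\medskip\noindent
{\bf Theorem.} {\it Let $M$ be a compact connected oriented $4$-manifold. For a generic $C^\infty$ metric on $M$ and for every $Spin^c$-structure $\xi$, all irreducible solutions of {\rm(\ref{sw})} are regular; hence their moduli space is smooth of dimension $d(\xi)$. The same is true for a generic metric among those which are hermitian for a given almost complex structure, among those compatible with a given symplectic form, and among those with a given volume form. In each case it suffices to perturb the metric inside a prescribed nonempty open set, and the parametrized moduli space of irreducible monopoles of a generic finite dimensional family of metrics is smooth as well.}
\medskip

The precise statement is theorem \ref{main}. It applies to any class of metrics defined by pointwise constraints that leave enough freedom; five free components are always enough. Conformal changes alone are not (remark \ref{conformal}). One consequence is that, when $b_+(M)>0$, every non-torsion monopole class satisfies $c^2\geq 2e(M)+3\sigma(M)$.

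We do not try to show that the kernel equations have no solution for any metric. We show instead that a nontrivial solution, even a local one, \emph{constrains the metric}. Slice a small ball by hypersurfaces $t=\mathrm{const}$. The Seiberg-Witten equations and their adjoint linearization determine the $t$-derivatives of all the fields other than the metric. When these derivatives are substituted in the remaining kernel equation, a term linear in the second fundamental form of the slices survives. For a suitable slicing it determines the $t$-derivative of one component of the metric. This component, a priori an arbitrary function of four variables, is then formally determined by the other components and by fifteen functions of three variables. The $k$-jet of the metric must therefore lie in a set whose codimension grows like $k^4/24$, and generic families avoid such a set. In particular we obtain the smoothness of the universal moduli space of irreducible monopoles, proposed in \cite[Statement 4.2.1]{Scala}, outside a set of metrics of infinite codimension. Whether it holds over every metric is not decided here, and is not needed.

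The variation of the Dirac operator is due to Bourguignon and Gauduchon \cite{BG}, and the kernel equations are those of \cite{Scala}. The formulas for spinors along hypersurfaces are standard, see \cite{BGM}. Counting jets to exclude local solutions of an overdetermined system is a known technique, used for instance by Kruglikov and Matveev \cite{KM}. The strategy of proving universal transversality only outside a set of parameters of infinite codimension appears in the work of Wendl on holomorphic curves \cite{Wendl} and of Greilhuber and Kepplinger on the Laplace operator \cite{GK}. What is specific to our problem is the computation of section \ref{sec:jets}, where the monopole is counted among the unknowns.

\section{Metrics and parametrized Seiberg-Witten equations}

In this section we fix our conventions, introduce the classes of metrics to which the theorem applies, and list the standard facts that we use.

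\subsection{$Spin^c$-structures and changes of metric}

We identify vectors and covectors by means of the metric. Clifford multiplication by a vector $X$ is skew-hermitian, with square $-|X|^2$. For an oriented orthonormal frame we have $e_1e_2e_3e_4=-1$ on $W_+$, and $\rho(e^p\wedge e^q)=e_pe_q$ for $p\neq q$. Thus anti-self-dual forms act trivially on $W_+$. The forms $e^p\wedge e^q$, $p<q$, are orthonormal.

Choose a reference metric $\bar g$ and a $Spin^c$-structure $\xi$ for $\bar g$, with Clifford multiplication $\bar\rho$. Any metric can be written uniquely as $g=\phi_g^*\bar g$, with $\phi_g$ symmetric and positive for $\bar g$. Then $\rho_g=\bar\rho\circ\phi_g$ is a Clifford multiplication for $g$ on the same bundle $W$. Up to isomorphism, all $Spin^c$-structures for $g$ arise in this way, from countably many $\xi$. For fixed $\xi$, monopoles are the zeros of
$$\F(A,\psi,g)=\bigl(D^g_A\psi\,,\ \rho_g(F_A)|_{W_+}-[\psi^*\otimes\psi]_0\bigr)\in\Gamma\bigl(W_-\oplus \ii\,\mathfrak{su}(W_+)\bigr)\;.$$

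\subsection{Ample bundles of metrics}

Let $Met(M)\to M$ be the bundle of scalar products on the tangent spaces, and let $\mc F\subset Met(M)$ be a smooth fiber subbundle, with fibers of dimension $r$. Its smooth sections will be called \emph{$\mc F$-metrics}. We represent a variation of a scalar product $h$ by the symmetric endomorphism $s$ such that $\dot h=2h(s\,\cdot,\cdot)$. For $h\in\mc F_x$, the tangent space to the fiber $\mc F_x$ thus becomes a subspace $V_h\subset\sym(T_xM,h)$.

\begin{definition}
The bundle $\mc F$ is \emph{ample} if, for all $x\in M$, $h\in\mc F_x$ and $v\in T_xM\setminus\{0\}$,
\begin{equation}\label{ample}
\dim\bigl(V_h+\R\,\id+\R\,v\otimes v\bigr)\geq5\;.
\end{equation}
\end{definition}

\begin{remark}\label{examples}
Every $\mc F$ with $r\geq5$ is ample. This covers all metrics ($r=10$), the metrics with a given volume form ($r=9$) and the metrics compatible with a given symplectic form ($r=6$).

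The bundle of metrics that are hermitian for an almost complex structure $J$ is ample too. In this case $V_h$ is the $4$-dimensional space of symmetric endomorphisms commuting with $J$. These have even rank, so $v\otimes v\notin V_h$. The bundle remains ample if we also prescribe the volume form ($r=3$), because this does not change $V_h+\R\,\id$.
\end{remark}

\subsection{Parametrized equations}\label{standard}

A \emph{family} of $\mc F$-metrics over a manifold $B$ is a collection $G=(g_b)_{b\in B}$ that is smooth on $B\times M$. A monopole of $G$ is a zero of $\F_G(b,A,\psi):=\F(A,\psi,g_b)$. We complete the configurations $(A,\psi)$ in $L^2_4$, the target in $L^2_3$ and the gauge group in $L^2_5$. A monopole is \emph{regular for $G$} if the differential of $\F_G$ at that point is surjective. The differential depends continuously, in operator norm, on $(G,b,A,\psi)$, so its surjectivity is an open condition.

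We use the following standard facts; see \cite[Chapters 4--6]{Morgan}.
\begin{itemize}
\item[a)] Every monopole is gauge equivalent to a smooth one. At a smooth monopole, the differential $\mc L$ of $\F$ with respect to $(A,\psi)$ has closed image. The $L^2$-orthogonal of the image is a finite dimensional complement, consisting of smooth sections.
\item[b)] The gauge classes of irreducible monopoles that are regular for $G$ and lie over the interior of $B$ form a second countable smooth manifold of dimension $d(\xi)+\dim B$. It projects smoothly to $B$.
\item[c)] If $g_n\to g$ in $C^\infty$ and $(A_n,\psi_n)$ is a monopole for $g_n$, then, up to gauge transformations, a subsequence converges in $C^\infty$ to a monopole for $g$.
\end{itemize}

\section{The obstruction to transversality}

We now recall the kernel equations of \cite[Section 4]{Scala}, deriving them in the form we need, and we localize the obstruction that they express. Throughout this section $(A,\psi)$ is a smooth monopole for $g$. We write $F_A=\ii f$, and $\nabla_q$ denotes the covariant derivative along the vector $e_q$ of a local orthonormal frame.

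\subsection{The kernel equations}

The elements of $\ii\,\mathfrak{su}(W_+)$ are the $\rho(\ii\theta)$, with $\theta$ a real self-dual form. We give this bundle the scalar product $\frac14\tr$, so that $\rho(\ii\beta)|_{W_+}$ and $\rho(\ii\theta)$ have product $(\beta,\theta)$ for every real $2$-form $\beta$. Sections of the target of $\F$ will be written as pairs $(\chi,\theta)$. To such a pair we attach the real $1$-forms
$$v(X)=\pr\langle X\cdot\psi,\chi\rangle\;,\qquad w(X)=\pr\langle \ii X\cdot\psi,\chi\rangle$$
and the tensor
$$\tau_{pq}=\pr\langle e_p\cdot\nabla_q\psi,\chi\rangle-\pr\langle e_p\cdot\psi,\nabla_q\chi\rangle\;.$$
For a symmetric endomorphism $s$, put $f_s(X,Y)=f(sX,Y)+f(X,sY)$ and
\begin{equation}\label{E}
\mc E(s)=\frac12\sum_{p,q}s_{pq}\tau_{pq}-\frac14(\tr s)\langle\ii\theta\cdot\psi,\psi\rangle+(f_s,\theta)\;.
\end{equation}
This expression is pointwise linear in $s$. Let $\dot\F(s)$ be the derivative of $\F$ with respect to the metric in the direction $s$.

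\begin{pps}\label{kernel}
The pair $(\chi,\theta)$ is $L^2$-orthogonal to the image of $\mc L$ if and only if
\begin{equation}\label{ker}
d^*\theta+\tfrac12w=0\;,\qquad D_A\chi=\tfrac{\ii}{2}\,\theta\cdot\psi\;.
\end{equation}
In this case $\bigl(\dot\F(s),(\chi,\theta)\bigr)_{L^2}=-\int_M\mc E(s)\vol_g$ for every $s$.
\end{pps}

\begin{proof}
For a real $1$-form $\beta$ and $\varphi\in\Gamma(W_+)$,
$$\mc L(\ii\beta,\varphi)=\Bigl(D_A\varphi+\tfrac{\ii}{2}\beta\cdot\psi\,,\ \rho(\ii\,d\beta)|_{W_+}-[\varphi^*\otimes\psi+\psi^*\otimes\varphi]_0\Bigr)\;.$$
Its $L^2$-product with $(\chi,\theta)$ is the integral of $(\beta,d^*\theta+\frac12w)+\pr\langle\varphi,D_A\chi-\frac{\ii}{2}\theta\cdot\psi\rangle$. This proves the first claim.

For the second we may take $g$ itself as reference metric. Indeed, along a path of metrics starting at $g$, the Clifford multiplications obtained from the two references differ by a path of rotations of $(TM,g)$ starting at the identity. Lifting this path to the spin group, we see that they are conjugate by a path of unitary automorphisms of $W_\pm$ of determinant one, again starting at the identity. Hence the two versions of $\dot\F(s)$ differ by an element $\mc L(0,\varphi)$, which is orthogonal to $(\chi,\theta)$.

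With this choice, the formula of Bourguignon and Gauduchon (\cite[Theorem 21]{BG}, \cite[Theorem 2.3.1]{Scala}) gives the first component of
$$\dot\F(s)=\Bigl(-\sum_{p,q}s_{pq}\,e_p\cdot\nabla_q\psi-\tfrac12(\di s-d\tr s)\cdot\psi\,,\ -\rho(\ii f_s)|_{W_+}\Bigr)\;,$$
where $\di s=\sum_q(\nabla_qs)e_q$. The second component comes from the fact that an orthonormal frame varies by $\dot e_p=-se_p$. After an integration by parts, the product of the first component with $\chi$ is the integral of
$$-\sum_{p,q}s_{pq}\pr\langle e_p\cdot\nabla_q\psi,\chi\rangle+\frac12\sum_{p,q}s_{pq}(\nabla_qv)(e_p)-\frac12(\tr s)\di v\;.$$
Now $(\nabla_qv)(e_p)=\pr\langle e_p\cdot\nabla_q\psi,\chi\rangle+\pr\langle e_p\cdot\psi,\nabla_q\chi\rangle$, so the first two terms add up to $-\frac12\sum s_{pq}\tau_{pq}$. Taking the trace of the same identity and using the two Dirac equations, we get $\di v=-\frac12\langle\ii\theta\cdot\psi,\psi\rangle$. The second component contributes $-(f_s,\theta)$.
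\end{proof}

\subsection{Exceptional metrics}

\begin{definition}
An $\mc F$-metric $g$ is \emph{exceptional at $x\in M$} if, on some neighbourhood of $x$, there exist a $Spin^c$-structure and a smooth solution $(A,\psi,\chi,\theta)$ of (\ref{sw}), (\ref{ker}) and
\begin{equation}\label{ker3}
\mc E(s)=0\qquad\text{for all } s\in V_g\;,
\end{equation}
such that $\psi(x)\neq0$ and $\chi(x)\neq0$.
\end{definition}

The points at which a given metric is exceptional form an open set.

\begin{pps}\label{universal}
Let $U\subset M$ be a nonempty open set, and let $g$ be an $\mc F$-metric that is not exceptional at any point of $U$. Then, at every smooth irreducible monopole for $g$, the target of $\F$ is spanned by the image of $\mc L$ and by finitely many $\dot\F(s)$, with $s$ a smooth section of $V_g$ compactly supported in $U$.
\end{pps}

\begin{proof}
Suppose not. By fact a) there is a smooth nonzero solution $(\chi,\theta)$ of (\ref{ker}) orthogonal to all these $\dot\F(s)$. By proposition \ref{kernel}, equation (\ref{ker3}) holds on $U$. It remains to find a point of $U$ where neither $\psi$ nor $\chi$ vanishes.

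We use Aronszajn's theorem \cite{Ar}: on a connected manifold, a section $u$ of a vector bundle that satisfies $|\nabla^*\nabla u|\leq C(|u|+|\nabla u|)$ and vanishes on a nonempty open set is zero. It applies to $\psi$ by the Weitzenb\"ock formula. Hence $U'=\{x\in U\mid\psi(x)\neq0\}$ is nonempty. It also applies to $u=(\chi,\theta)$, as we see by applying $d^+$ and $D_A$ to the two equations (\ref{ker}). If $\chi$ vanished on $U'$, we would have $\theta\cdot\psi=0$ there. A nonzero real self-dual form acts invertibly on $W_+$, so $\theta$ would vanish on $U'$ too, and $(\chi,\theta)$ would be zero. Thus $g$ is exceptional at some point of $U'$, a contradiction.
\end{proof}

\section{Jets of exceptional metrics}\label{sec:jets}

This section is local. We show that, if $\mc F$ is ample, being exceptional at a point is a condition of infinite codimension on the Taylor series of the metric at that point.

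\subsection{A skew-symmetric form on symmetric endomorphisms}

Let $E$ be an oriented euclidean space of dimension $4$. For $v\in E$ and a unit vector $\nu$, define a skew-symmetric bilinear form on $\sym(E)$ by
\begin{equation}\label{Q}
Q_{v,\nu}(s,s')=\sum_{j=1}^3\vol(se_j,s'e_j,v,\nu)\;,
\end{equation}
where $e_1,e_2,e_3$ is any orthonormal basis of $\nu^\perp$. If $(e_1,e_2,e_3,\nu)$ is positively oriented, then
\begin{equation}\label{Qcoord}
Q_{v,\nu}(s,s')=\sum_{i,j,l,m=1}^3\varepsilon_{ilm}\,s_{ij}\,s'_{jl}\,v_m\;,
\end{equation}
where $\varepsilon_{ilm}$ is the alternating symbol.

\begin{lemma}\label{algebra}
Let $v\neq0$, and let $V\subset\sym(E)$ be a subspace with $\dim(V+\R\,\id+\R\,v\otimes v)\geq5$. Then $Q_{v,\nu}$ is not identically zero on $V$ for a nonempty open set of unit vectors $\nu$.
\end{lemma}

\begin{proof}
The condition on $\nu$ is open. Suppose that $Q_{v,\nu}$ vanishes on $V$ for all $\nu$, and normalize $|v|=1$. The endomorphism $\id$ is in the kernel of every $Q_{v,\nu}$ by (\ref{Qcoord}), and so is $v\otimes v$ by (\ref{Q}). We may therefore assume that $V$ contains both. The subspace
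$$V_0=\{s\in V\mid \tr s=0,\ (sv,v)=0\}$$
then has dimension at least $3$. An element $s\in V_0$ is determined by the vector $a=sv\in v^\perp\simeq\R^3$ and by the traceless symmetric endomorphism $S$ of $v^\perp$ obtained by restricting $s$ and projecting.

Take two elements $s=(a,S)$ and $s'=(a',S')$ of $V_0$, and write $\nu=\zeta v+n$ with $n\in v^\perp$. The sum (\ref{Q}) equals the analogous sum over an orthonormal basis of all of $E$, minus $\vol(s\nu,s'\nu,v,\nu)$. Choose the basis formed by $v$ and an orthonormal basis $u_1,u_2,u_3$ of $v^\perp$, and put $m=\sum_jSu_j\times S'u_j$. The vanishing of $Q_{v,\nu}(s,s')$ reads
\begin{equation}\label{cubic}
(\zeta^2+|n|^2)\,(a\times a'+m,\,n)=\det(\zeta a+Sn,\ \zeta a'+S'n,\ n)\;.
\end{equation}
Both sides are homogeneous cubics, so (\ref{cubic}) holds for all $(\zeta,n)$.

The coefficient of $\zeta^2$ gives $m=0$. The components of $m$ are those of the skew-symmetric part of $SS'$, up to a constant factor. Hence $S$ and $S'$ commute. In a common orthonormal eigenbasis, (\ref{cubic}) with $\zeta=0$ becomes
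$$|n|^2\,(a\times a',n)=\delta\;n_1n_2n_3\;,$$
where $\delta$ is the determinant whose columns are the eigenvalues of $S$, those of $S'$, and $(1,1,1)$. Taking for $n$ the basis vectors we get $a\times a'=0$, and then $\delta=0$. Thus $a,a'$ are linearly dependent. Since $S,S'$ are traceless, they are linearly dependent as well.

This holds for all $s,s'\in V_0$. So each of the linear maps $s\mapsto a$ and $s\mapsto S$ has rank at most one on $V_0$, and $\dim V_0\leq2$, a contradiction.
\end{proof}

\subsection{The kernel equations along a family of hypersurfaces}\label{slices}

Fix a point $x\in M$ and a trivialization of $\mc F$ near $x$. Choose oriented coordinates $(x^1,x^2,x^3,x^4=t)$ centered at $x$, and a chart $y=(y^1,\dots,y^r)$ of the typical fiber. An $\mc F$-metric $g$ whose value at $x$ lies in this chart is described near $x$ by $r$ functions $y^\lambda$. The equations $\partial g/\partial y^\lambda=2g(s_\lambda\,\cdot,\cdot)$ define a basis $s_1,\dots,s_r$ of $V_g$.

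Let $e_1,\dots,e_4$ be the orthonormal frame obtained from $\partial_1,\dots,\partial_4$ by the Gram-Schmidt process. Its coefficients are smooth functions of the point and of $y$. The vectors $e_1,e_2,e_3$ are tangent to the slices $t=\mathrm{const}$, and $e_4=\mathrm{grad}\,t/|dt|$. Indices $i,j,l,m$ run from $1$ to $3$, and $p,q$ from $1$ to $4$.

Given any $Spin^c$-structure, lift this frame to it on a small cube. This trivializes $W_\pm$ and $L$, in such a way that the $e_p$ act by fixed constant matrices $\gamma_p$. Writing $A=\ii\alpha$, we have
\begin{equation}\label{spinconn}
\nabla_X\psi=X(\psi)+\frac14\sum_{p,q}g(\nabla_Xe_p,e_q)\,\gamma_p\gamma_q\psi+\frac{\ii}{2}\alpha(X)\psi\;,
\end{equation}
and likewise for $\chi$. Multiplying the lift by an $S^1$-valued function, we arrange that $\alpha(\partial_t)=0$, so that $\alpha=\sum_j\alpha_jdx^j$. Finally we write $\theta=\sum_j\theta^j\omega_j$, where $\omega_1,\omega_2,\omega_3$ is the standard basis of self-dual forms attached to the frame.

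The equations (\ref{sw}), (\ref{ker}), (\ref{ker3}) are now a first order system for the real functions
\begin{equation}\label{unknowns}
y^1,\dots,y^r,\qquad\alpha_1,\alpha_2,\alpha_3,\qquad\psi,\chi\in\R^4,\qquad\theta^1,\theta^2,\theta^3\;.
\end{equation}
This system depends only on our choice of coordinates and chart. Call an expression \emph{tangential} if it is a smooth function, depending only on this choice, of the point, of the values of the unknowns (\ref{unknowns}) and of their first derivatives with respect to $x^1,x^2,x^3$. We write $\equiv$ for equality up to a tangential expression.

\begin{lemma}\label{symbol}
For solutions of {\rm(\ref{sw})} and {\rm(\ref{ker})} we have $\partial_t\alpha_j\equiv0$ and, for $\mu=1,\dots,r$,
\begin{equation}\label{key}
\mc E(s_\mu)\equiv-\frac{|dt|}{2}\sum_{\lambda=1}^rQ_{v,e_4}(s_\mu,s_\lambda)\,\partial_ty^\lambda\;.
\end{equation}
\end{lemma}

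\begin{proof}
\emph{The curvature.} We have $f=d\alpha\equiv dt\wedge\sum_j\partial_t\alpha_j\,dx^j$. A nonzero decomposable $2$-form is never anti-self-dual, so the forms $(dt\wedge dx^j)^+$ are a basis of the self-dual forms. The second Seiberg-Witten equation gives $f^+\equiv0$. Hence $\partial_t\alpha_j\equiv0$ and $f\equiv0$. By (\ref{E}),
\begin{equation}\label{Etau}
\mc E(s)\equiv\frac12\sum_{p,q}s_{pq}\tau_{pq}\qquad\text{for } s=s_1,\dots,s_r\;.
\end{equation}

\emph{The second fundamental form.} Let $\kappa_{jl}=g(\nabla_je_4,e_l)$. This is the restriction of $\mathrm{Hess}(t)/|dt|$ to the slices. In terms of the Christoffel symbols,
$$\mathrm{Hess}(t)(\partial_j,\partial_l)=-\Gamma^4_{jl}\equiv\tfrac12|dt|^2\,\partial_t\bigl(g(\partial_j,\partial_l)\bigr)\;.$$
Therefore
\begin{equation}\label{kappa}
\kappa_{jl}\equiv|dt|\sum_\lambda(s_\lambda)_{jl}\,\partial_ty^\lambda\;.
\end{equation}

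\emph{The derivatives of the spinors.} The coefficients $g(\nabla_je_l,e_m)$ depend only on the metric induced on the slices, so they are tangential. By (\ref{spinconn}),
\begin{equation}\label{gauss}
\nabla_j\psi\equiv\frac12\sum_l\kappa_{jl}\gamma_4\gamma_l\psi\;,\qquad\nabla_j\chi\equiv\frac12\sum_l\kappa_{jl}\gamma_4\gamma_l\chi\;.
\end{equation}
Since $\kappa$ is symmetric, $\sum_{j,l}\kappa_{jl}\gamma_j\gamma_4\gamma_l=(\tr\kappa)\gamma_4$. The equations give $D_A\psi\equiv0$ and $D_A\chi\equiv0$, whence
\begin{equation}\label{normal}
\nabla_4\psi\equiv-\tfrac12(\tr\kappa)\psi\;,\qquad\nabla_4\chi\equiv-\tfrac12(\tr\kappa)\chi\;.
\end{equation}

\emph{The tensor $\tau$.} By (\ref{normal}) the two terms of $\tau_{p4}$ cancel, so $\tau_{p4}\equiv0$. Since $\gamma_4\gamma_l$ is skew-hermitian, (\ref{gauss}) gives
$$\tau_{pj}\equiv\frac12\sum_l\kappa_{jl}\pr\bigl\langle(\gamma_p\gamma_4\gamma_l+\gamma_4\gamma_l\gamma_p)\psi,\chi\bigr\rangle\;.$$
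The anticommutator vanishes if $p=4$ or $p=l$. If $p=i\leq3$ and $i\neq l$, it equals $2\gamma_4\gamma_l\gamma_i$. On $W_+$ we have $\gamma_l\gamma_i=\sum_m\varepsilon_{lim}\gamma_m\gamma_4$, and therefore $\gamma_4\gamma_l\gamma_i\psi=-\sum_m\varepsilon_{ilm}\gamma_m\psi$. We conclude that
$$\tau_{4j}\equiv0\;,\qquad\tau_{ij}\equiv-\sum_{l,m}\varepsilon_{ilm}\kappa_{jl}v_m\;.$$
Substituting in (\ref{Etau}), and using (\ref{kappa}) and (\ref{Qcoord}), we obtain (\ref{key}).
\end{proof}

\subsection{Counting jets}

Let $J^k_x\mc F$ be the manifold of $k$-jets at $x$ of sections of $\mc F$. Its dimension is $r\binom{k+4}{4}$.

\begin{pps}\label{count}
Let $\mc F$ be ample, $x\in M$ and $k\geq1$. The $k$-jets at $x$ of the $\mc F$-metrics exceptional at $x$ are contained in the union of the images of countably many smooth maps $\Phi\colon O\to J^k_x\mc F$, where each $O$ is a manifold with
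$$\dim J^k_x\mc F-\dim O=\binom{k+4}{4}-15\binom{k+3}{3}=\frac{k-56}{4}\binom{k+3}{3}\;.$$
\end{pps}

\begin{proof}
Fix a countable atlas of the typical fiber and an oriented coordinate system centered at $x$. A \emph{choice} consists of a chart of the atlas, a linear change of the coordinates with rational coefficients and positive determinant, and two indices $\lambda,\mu\in\{1,\dots,r\}$. There are countably many choices.

Let $g$ be exceptional at $x$, with local solution $(A,\psi,\chi,\theta)$. Since $\psi(x)\neq0$, the map $X\mapsto X\cdot\psi(x)$ is a real isomorphism from $T_xM$ to $W_{-,x}$. Since $\chi(x)\neq0$, it follows that $v(x)\neq0$. As the rational change of coordinates varies, the unit normal $e_4(x)$ ranges over a dense subset of the unit sphere. By (\ref{ample}) and lemma \ref{algebra}, there is a choice for which
\begin{equation}\label{nondeg}
Q_{v,e_4}(s_\mu,s_\lambda)\neq0
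\end{equation}
at $x$. It is thus enough to construct one map $\Phi$ for each choice.

Fix a choice. Split the unknowns (\ref{unknowns}) into
$$u=(y^\lambda,\alpha_1,\alpha_2,\alpha_3,\psi,\chi,\theta^1,\theta^2,\theta^3)\in\R^{15}\;,\qquad z=(y^{\lambda'})_{\lambda'\neq\lambda}\in\R^{r-1}\;.$$
Condition (\ref{nondeg}) defines an open set $\Omega$ in the space of triples $(X,u,z)$, where $X=(x^1,x^2,x^3,t)$. We claim that, over $\Omega$, every solution satisfies a system
\begin{equation}\label{CK}
\partial_tu=R\bigl(X,\,u,\,z,\ \partial_1u,\partial_2u,\partial_3u,\ \partial_1z,\partial_2z,\partial_3z,\partial_tz\bigr)\;,
\end{equation}
where $R$ depends only on the choice and is smooth for $(X,u,z)\in\Omega$ and arbitrary values of the remaining arguments.

For the $\alpha_j$ this is part of lemma \ref{symbol}. For $y^\lambda$ it follows from $\mc E(s_\mu)=0$, (\ref{key}) and (\ref{nondeg}). So $\partial_ty$ is entirely expressed by the arguments of $R$, and with it all the coefficients of the Levi-Civita connection. Now $e_4-|dt|\partial_t$ is tangent to the slices. Hence the two Dirac equations can be solved for $\partial_t\psi$ and $\partial_t\chi$. Finally, $d^*\theta$ is the sum of $-|dt|\sum_j\partial_t\theta^j\,(e_4\lrcorner\,\omega_j)$ and of terms already expressed, and the three forms $e_4\lrcorner\,\omega_j$ are linearly independent. So the first equation (\ref{ker}) gives the $\partial_t\theta^j$. This proves the claim.

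Let $I$ be a multi-index in $x^1,x^2,x^3$, with $n+1+|I|\leq k$, and apply $\partial_t^n\partial^I$ to (\ref{CK}). This expresses $\partial_t^{n+1}\partial^Iu(0)$ as a smooth function of the $k$-jet of $z$ and of those derivatives of $u$, of order at most $k$, which contain at most $n$ differentiations in $t$. By induction on $n$, the $k$-jet of $u$ at $0$ is a smooth function, depending only on the choice, of
$$\bigl(\,j^k_0(u|_{t=0}),\ j^k_0z\,\bigr)\;.$$
This function is defined on the open set $O$ of all pairs of jets with $(0,u(0),z(0))\in\Omega$, and
$$\dim O=15\binom{k+3}{3}+(r-1)\binom{k+4}{4}\;.$$
Keeping only the jets of $y^\lambda$ and $z$, we get the required map $\Phi\colon O\to J^k_x\mc F$.
\end{proof}

\section{Transversality for generic metrics}

\subsection{The generic metrics theorem}

Let $U\subset M$ be a nonempty open set. Let $B$ be a compact manifold, possibly with boundary, with interior $B^\circ$, and let $H$ be a family of $\mc F$-metrics over $B$. Denote by $\mc P$ the space of families of $\mc F$-metrics over $B$ that agree with $H$ outside $B^\circ\times U$, with the $C^\infty$ topology. It is a closed subset of the completely metrizable space $C^\infty(B\times M,\mc F)$, hence a Baire space. A property is \emph{generic} if it holds on a countable intersection of dense open sets.

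\begin{theorem}\label{main}
Let $\mc F$ be ample. For a generic $G\in\mc P$ and for every $Spin^c$-structure $\xi$, all irreducible monopoles of $G$ over $B^\circ$ are regular for $G$. Their gauge classes form a smooth manifold of dimension $d(\xi)+\dim B$.

In particular, for a generic $\mc F$-metric agreeing with a given one outside $U$, and for every $\xi$, the moduli space of irreducible monopoles is cut out transversally and is smooth of dimension $d(\xi)$.
\end{theorem}

The second statement is the case in which $B$ is a point. Together with remark \ref{examples}, theorem \ref{main} gives the theorem of the introduction. We draw some consequences before turning to the proof, which occupies the next two subsections.

\begin{cor}\label{hermitian}
On any compact connected complex surface, or almost complex $4$-manifold, a generic hermitian metric has only regular irreducible monopoles, for all $Spin^c$-structures.
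\end{cor}

This contains the theorem of \cite{Scala}. Indeed, if $g$ is K\"ahler and $\deg L\neq0$, there are no reducible monopoles for $g$, nor, by fact c), for nearby metrics.

\begin{cor}\label{opendense}
Suppose that $b_+(M)>0$ and that the fundamental class $c$ of $\xi$ is not torsion. The riemannian metrics for which all monopoles are irreducible and regular form a dense open set. For such a metric the whole moduli space is a compact smooth manifold of dimension $d(\xi)$. If $b_+(M)>1$, any two such metrics are joined by a path of metrics whose parametrized moduli space is a compact smooth cobordism.
\end{cor}

\begin{proof}
Reducible monopoles exist exactly when the harmonic representative of $c$ is anti-self-dual. The metrics with this property form a closed set $\mc W$ of codimension $b_+(M)$, whose complement is dense, and path connected if $b_+(M)>1$ \cite[Section 4.3]{DK}. The set in the statement is therefore dense by theorem \ref{main}, and it is open by fact c). For the last assertion, choose a smooth path $H$ avoiding $\mc W$ and apply theorem \ref{main} with $B=[0,1]$ and $U=M$. A sufficiently small perturbation of $H$ still avoids $\mc W$, and its endpoints are unchanged. Compactness follows from fact c).
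\end{proof}

Recall that $c$ is a \emph{monopole class} if, for some $\xi$ of fundamental class $c$, the equations (\ref{sw}) have a solution for every metric. Kotschick \cite{Kot} calls a monopole class \emph{special} if $c^2\geq2e(M)+3\sigma(M)$.

\begin{cor}
If $b_+(M)>0$, every non-torsion monopole class is special.
\end{cor}

\begin{proof}
By corollary \ref{opendense}, for some metric the moduli space is a manifold of dimension $d(\xi)$. It is nonempty, so $d(\xi)\geq0$.
\end{proof}

\begin{remark}\label{conformal}
Some hypothesis on $\mc F$ is necessary: theorem \ref{main} fails for the bundle of metrics in a conformal class. Let $M$ be the blow-up at one point of a smooth quintic surface, with hyperplane class $\Lambda$ and exceptional curve $C$. Take a K\"ahler metric $g$ in the class $\Lambda-\delta C$, with $\delta>0$ small, and twist the canonical $Spin^c$-structure by $N=\mc O(2C)$. Then $c=3C-\Lambda$, so $\deg L<0$ and $d(\xi)=-2$.

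By the conformal covariance of the Dirac operator, the monopoles for $e^{2u}g$ correspond to the solutions of $D^g_A\psi=0$, $\rho_g(F_A^+)=e^{-u}[\psi^*\otimes\psi]_0$. Take for $\psi$ a nonzero holomorphic section of $N$, and for $A$ the Chern connection obtained after multiplying a fixed hermitian metric of $N$ by $e^\varphi$. As in the usual K\"ahler case, the equations reduce to
$$d^*d\varphi+P\,e^{-u}e^{\varphi}=h\;,$$
where $P$ is a positive constant times $|\psi|^2$, and $\int_Mh>0$ because $\deg L<0$. An equation of this form always has a solution, by Kazdan and Warner \cite{KW}. So every metric conformal to $g$ carries an irreducible monopole, which cannot be regular since $d(\xi)<0$.
\end{remark}

\subsection{Generic families contain no exceptional metrics}

A \emph{variation} of $G\in\mc P$ is a smooth family $\mathbf s=(\mathbf s_b)_{b\in B}$ of sections of the bundles $V_{g_b}$, with compact support in $B^\circ\times U$. Given variations $\mathbf s_1,\dots,\mathbf s_\ell$, apply to $\sum_j\epsilon_j\mathbf s_j$ the exponential map of the fibers of $\mc F$, endowed with the riemannian metric $\tr(ss')$. We obtain families
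$$G^\epsilon=(g^\epsilon_b)_{b\in B}\in\mc P\;,$$
depending smoothly on $\epsilon$ in a small open ball $D\subset\R^\ell$ centered at the origin. We have $G^0=G$, and the derivative with respect to $\epsilon_j$ at the origin is $\mathbf s_j$.

\begin{pps}\label{avoid}
Let $\mc F$ be ample. For a generic $G\in\mc P$, none of the metrics $g_b$, $b\in B^\circ$, is exceptional at any point of $U$.
\end{pps}

\begin{proof}
The exceptional points of a metric form an open set, so it suffices to test the points of a countable dense subset of $U$. Fix one such point $x$. Choose $k$ so large that the difference of dimensions in proposition \ref{count} exceeds $\dim B$. Let $\Phi\colon O\to J^k_x\mc F$ be one of the maps of that proposition, and let $O'\subset O$ and $C\subset B^\circ$ be compact. By countability, it is enough to show that
$$\{G\in\mc P\mid j^k_xg_b\notin\Phi(O')\text{ for all }b\in C\}$$
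is open and dense. It is open because $C$ and $O'$ are compact.

Let $G\in\mc P$. Choose finitely many variations whose $k$-jets at $x$ span the tangent space of $J^k_x\mc F$ at $j^k_xg_b$, for every $b\in C$. After shrinking $D$, the map $(\epsilon,b)\mapsto j^k_xg^\epsilon_b$ is a submersion on $D\times B'$, for some open neighbourhood $B'\subset B^\circ$ of $C$. Hence
$$\{(\epsilon,b,o)\in D\times B'\times O\mid j^k_xg_b^\epsilon=\Phi(o)\}$$
is a manifold of dimension $\ell+\dim B+\dim O-\dim J^k_x\mc F<\ell$. Its projection to $D$ has measure zero. So $G^\epsilon$ belongs to the set in question for arbitrarily small $\epsilon$.
\end{proof}

\subsection{Proof of theorem \ref{main}}

Fix a $Spin^c$-structure $\xi$, a compact set $C\subset B^\circ$ and $\delta>0$. Say that a monopole $(b,A,\psi)$ of a family is \emph{large} if $b\in C$ and $\max_M|\psi|\geq\delta$. Let $\mc O\subset\mc P$ be the set of families $G$ whose large monopoles are all regular for $G$. Countably many triples $(\xi,C,\delta)$ account for all irreducible monopoles over $B^\circ$. In view of fact b), it is therefore enough to prove that $\mc O$ is open and dense.

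\paragraph{Openness.} Let $G_n\to G\in\mc O$, and suppose that each $G_n$ has a large monopole that is not regular for $G_n$. By fact c), after gauge transformations and passage to a subsequence, these monopoles converge to a large monopole of $G$. The differential of $\F_G$ is surjective there. So the differentials of $\F_{G_n}$ are surjective for large $n$, a contradiction.

\paragraph{Density.} By proposition \ref{avoid}, it suffices to approximate a family $G$ none of whose members $g_b$, $b\in B^\circ$, is exceptional at a point of $U$. Let $(b,A,\psi)$ be a smooth large monopole of $G$. Proposition \ref{universal} provides finitely many sections of $V_{g_b}$, compactly supported in $U$, whose images under $\dot\F$ span the cokernel of $\mc L$. Extend them to variations of $G$. These variations still span the cokernel at all nearby monopoles. By fact c), the gauge classes of large monopoles of $G$ form a compact set. Hence a single finite list $\mathbf s_1,\dots,\mathbf s_\ell$ serves for all of them.

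Form the corresponding families $G^\epsilon$, and regard them as one family $\widetilde G$ over $D\times B^\circ$. By construction, the large monopoles of $G^0=G$ are regular for $\widetilde G$. The argument used for openness shows that, after shrinking $D$, the large monopoles of every $G^\epsilon$, $\epsilon\in D$, are regular for $\widetilde G$.

Let $\mc Z$ be the set of gauge classes of irreducible monopoles that are regular for $\widetilde G$. By fact b) it is a finite dimensional manifold. The projection $\mc Z\to D$ is a submersion at the class of $(\epsilon,b,A,\psi)$ exactly when $(b,A,\psi)$ is regular for $G^\epsilon$. By Sard's theorem this projection has regular values $\epsilon$ arbitrarily close to $0$. For these values $G^\epsilon\in\mc O$, and $G^\epsilon\to G$ as $\epsilon\to0$. \hfill$\Box$

\end{document}
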